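\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs,amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\def \fin {f_{\rm in}}
\def \p {\partial}
\def \R {\mathbb{R}}
\def \M {\mathcal{M}}
\def \NN {\mathcal{N}}
\def \Gi {\mathcal{G}}
\def \Ge {\Gamma_{\!e}}
\def \BB {\mathscr{B}}
\def \T {\mathcal{T}}
\def \RR {\mathcal{R}}
\def \D {\mathcal{D}}
\def \OO {\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\lvv}{\langle v_0\rangle}

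\begin{document}
\title[Kinetic Fokker-Planck equations in bounded domains]{A short proof of well-posedness and H\"older regularity for kinetic Fokker-Planck equations in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem on kinetic Fokker-Planck equations with rough coefficients in bounded $C^{1,1}$ domains, for inflow, diffuse and specular boundary conditions. The only input from regularity theory is the interior De Giorgi estimates. The boundary is never flattened and no regularized equation is solved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $T>0$, let $\Omega\subset\R^d$ be a bounded domain, and write $Y:=\p_t+v\cdot\nabla_x$. This note concerns the equation
\begin{align}\label{FP}
Yf=\nabla_v\cdot(A\nabla_v f)+B\cdot\nabla_vf+cf+s
\end{align}
in the variable $z=(t,x,v)\in(0,T)\times\Omega\times\R^d$. The coefficients are measurable, the matrix $A$ is symmetric, and for some $\Lambda>1$,
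\begin{align}\label{H}
\Lambda^{-1}I\le A\le\Lambda I,\qquad |B|+|c|\le\Lambda.
\end{align}
Zhu \cite[Theorem~1.1]{Zhu} proved that \eqref{FP} is well posed under three classical boundary conditions, and that its solutions are H\"older continuous up to the boundary. Our aim is a simpler proof of this theorem.

\subsection{Main results}
\subsubsection{Phase boundaries}
Let $n_x$ be the outward unit normal at $x\in\p\Omega$. We put $\OO:=\Omega\times\R^d$, $\Gamma:=\p\Omega\times\R^d$, $\Gamma_\pm:=\{(x,v)\in\Gamma:\pm n_x\cdot v>0\}$, and
\begin{align*}
\OO_t:=(0,t)\times\OO,\qquad \Sigma_t:=[0,t]\times\Gamma,\qquad \Sigma_t^\pm:=[0,t]\times\Gamma_\pm.
\end{align*}

\subsubsection{Weak solutions}
As in \cite{Zhu}, a \emph{weak solution} is a function $f\in C^0([0,T];L^2(\OO))$ with $\nabla_vf\in L^2(\OO_T)$, together with a trace $\gamma f\in L^2_{loc}(\Sigma_T,|n_x\cdot v|)$, such that
\begin{align}\label{weak}
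\begin{aligned}
&\int_{\{t\}\times\OO}f\varphi-\int_{\{0\}\times\OO}f\varphi+\int_{\Sigma_t}(n_x\cdot v)\,\gamma f\,\varphi\\
&\qquad=\int_{\OO_t}\big[fY\varphi-A\nabla_vf\cdot\nabla_v\varphi+(B\cdot\nabla_vf+cf+s)\varphi\big]
\end{aligned}
\end{align}
for all $t\in(0,T]$ and $\varphi\in C_c^1(\overline{\OO_t})$. The restriction of $\gamma f$ to $\Sigma_T^-$ is denoted by $\gamma_-f$.

\subsubsection{Boundary conditions}
We impose $\gamma_-f=\BB f$, where $\BB$ is the inflow, the nonlocal (diffuse) reflection or the specular reflection operator:
\begin{align*}
\Gi f:=g,\qquad \NN f:=\M\,\Upsilon[f],\qquad \RR f(t,x,v):=\gamma f(t,x,R_xv).
\end{align*}
Here $g$ is given, $R_x:=I-2n_x\otimes n_x$, and
\begin{align*}
\Upsilon[f](t,x):=\int_{\R^d}\gamma f(t,x,v)\,(n_x\cdot v)_+\dif v
\end{align*}
is the outgoing flux. With $\lv:=(1+|v|^2)^{1/2}$, the given function $\M$ is assumed to satisfy
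\begin{align}\label{M}
\M\text{ is H\"older continuous on }\Sigma_T,\qquad \lv^q\M\in L^\infty(\Sigma_T)\ \text{ for all }q\ge0.
\end{align}
Boundedness of $f$ alone does not give a meaning to $\NN f$. The condition $\gamma_-f=\NN f$ is understood to include that $\Upsilon[f]$ exists almost everywhere and is integrable on $(0,T)\times\p\Omega$; see Remark~\ref{class}. We set $g:=0$ when $\BB\in\{\NN,\RR\}$.

\subsubsection{Statement of the main theorem}
\begin{theorem}\label{thm}
Assume $\p\Omega\in C^{1,1}$, \eqref{H} and \eqref{M}, and let $\BB\in\{\Gi,\NN,\RR\}$. Given $m\ge0$, put $l:=\max\{m,2(d+1)^2\}+5d+3$ and suppose that
\begin{align*}
\D:=\|\lv^ls\|_{L^\infty(\OO_T)}+\|\lv^l\fin\|_{L^\infty(\OO)}+\|\lv^lg\|_{L^\infty(\Sigma_T^-)}<\infty.
\end{align*}
\begin{itemize}
\item \emph{(Well-posedness)} Equation \eqref{FP} has exactly one bounded weak solution with $f|_{t=0}=\fin$ and $\gamma_-f=\BB f$, and
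\begin{align*}
\|\lv^mf\|_{L^\infty(\OO_T)}\le C\D.
\end{align*}
\item \emph{(H\"older regularity)} Suppose also that $\fin\in C^\beta(\OO)$ and $g\in C^\beta(\Sigma_T^-)$ for some $\beta\in(0,1]$, and that $\fin=\BB\fin$ on $\{0\}\times\Gamma_-$. Then
\begin{align*}
\|\lv^mf\|_{L^\infty(\OO_T)}+[f]_{C^\alpha(\OO_T)}\le C'\big(\D+[\fin]_{C^\beta(\OO)}+[g]_{C^\beta(\Sigma_T^-)}\big).
\end{align*}
\end{itemize}
The constant $C$ depends only on $d,T,\Lambda,m,\Omega,\M$. The constants $C'$ and $\alpha\in(0,1)$ depend on these and on $\beta$.
\end{theorem}

\begin{remark}\label{class}
If $\M$ is a wall Maxwellian whose temperature is bounded above and below, then $\Upsilon[f]=\gamma_-f/\M$ is automatically bounded for a bounded solution. For general $\M$, we also prove uniqueness when the integrability of the flux is replaced by the condition $\lv^{2(d+1)(d+2)}f\in L^2(\OO_T)$. This covers the class in which uniqueness is established in \cite[proof of Proposition~4.3]{Zhu}.
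\end{remark}

\subsection{Backgrounds and related work}
\subsubsection{Earlier proofs}
The proof in \cite{Zhu} constructs inflow solutions by vanishing viscosity and obtains their regularity by flattening the boundary and solving an auxiliary problem beyond its outgoing part. It treats diffuse reflection by weighted $L^p$ estimates and an iteration over short time intervals. It reaches specular reflection as a limit of partial reflections with smoothed coefficients. None of these steps occurs below.

The closest other work is that of Silvestre \cite{Sil}, who independently proved local a priori estimates for the inflow and specular problems, without treating existence or diffuse reflection. Kim and Weidner \cite{KW2} build on his result to treat Maxwell conditions in $C^{2,\varepsilon}$ domains. Sharp exponents for regular coefficients are found in \cite{RW,KW1}.

\subsubsection{Traces and existence}
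The trace estimate with weight $(n_x\cdot v)^2$ and the renormalized Green formula are known tools \cite{Mischler,AAMN,Sil}; see \cite{NV,Val} for recent work on traces and well-posedness. We prove the version that we need. Existence comes from Lions' variant of the Lax-Milgram lemma \cite{Lions}, used for kinetic equations in \cite{Degond,Carrillo}. One application of it, in a weighted space, gives the inflow and the specular solution together with their velocity moments.

\subsubsection{De Giorgi's technique}
Like all earlier proofs, ours takes the interior theory \cite{PP,GIMV,GI,GM} for granted. Extending truncations by zero is the classical way to reach the boundary \cite[Section~8.10]{GT}, and both \cite{Sil} and \cite{Zhu} use it. Our oscillation argument is modeled on Silvestre's argument for convex domains. He reduces the general case to the convex one by flattening. We observe instead that an exterior ball does the work of a supporting hyperplane at scales below $\lv^{-2}$. The resulting estimate, Proposition~\ref{local}, holds at every point of $\overline{\OO_T}$, including the initial time, and serves all three boundary conditions.

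\subsubsection{Reflection conditions}
Splitting the flux into grazing and non-grazing velocities is an idea from \cite{Guo} and \cite[Lemma~4.1]{Zhu}. We combine it with a damping factor $e^{-\lambda t}$, which turns the diffuse problem into one contraction in $L^\infty$ on the whole time interval. The mirror extension for specular reflection is due to \cite{Nier,GHJO}; see also \cite{DGY}. We replace the local charts adapted to the normal by a single global reflection, supplied by Whitney's extension theorem.

\subsection{Notations}
\subsubsection{Boundary conventions}
On $\Pi:=(\{0\}\times\OO)\cup\Sigma_T$, let $\nu:=-1$ on $\{0\}\times\OO$ and $\nu:=n_x\cdot v$ on $\Sigma_T$. Let $\mu$ be $|\nu|$ times the surface measure. Data are prescribed on $\Ge:=(\{0\}\times\OO)\cup\Sigma_T^-$, and $f_e$ is the function on $\Ge$ that equals $\fin$ on the first part and $g$ on the second. We call $\{0\}\times\Gamma$ the \emph{corner}.

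A bounded $C^{1,1}$ domain has uniform interior and exterior balls. Hence there is $\kappa\ge1$ such that, for $x,y\in\p\Omega$ and $y'\in\overline\Omega$,
\begin{align}\label{geo}
|n_x-n_y|\le\kappa|x-y|,\quad |n_x\cdot(y-x)|\le\kappa|y-x|^2,\quad n_x\cdot(y'-x)\le\kappa|y'-x|^2.
\end{align}

\subsubsection{Invariant transformation}
For $z_0=(t_0,x_0,v_0)$ and $r>0$, put
\begin{align*}
\T_{z_0,r}(\tilde t,\tilde x,\tilde v):=(t_0+r^2\tilde t,\ x_0+r^3\tilde x+r^2\tilde tv_0,\ v_0+r\tilde v).
\end{align*}
We use the open cylinders $Q_r:=(-r^2,0)\times B_{r^3}\times B_r$ and $Q_r(z_0):=\T_{z_0,r}(Q_1)$. The ball $B_R(z)$ is Euclidean.

\subsubsection{Other notations}
We write $\|h\|_{p,k}:=\|\lv^kh\|_{L^p}$, the norm being taken over the domain of $h$, with the measure $\mu$ on $\Ge$. We put $\D_{p,k}:=\|s\|_{p,k}+\|f_e\|_{p,k}$. Suprema and oscillations are essential ones, taken over the part of a set where the function is defined; they are zero if that part is empty. A constant is \emph{universal} if it depends only on the quantities allowed in Theorem~\ref{thm}, and $\lesssim$ hides such a constant.

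Increasing $m$ if necessary, we assume throughout that
\begin{align}\label{exponents}
m\ge2(d+1)^2,\qquad k:=m+4d+2,\qquad l=k+d+1.
\end{align}
In particular $\D_{2,k}+\D_{\infty,m}\lesssim\D$.

\subsection{Organization of the paper}
Section~\ref{EC} contains Green's formula and the $L^2$ theory. Section~\ref{inflow} proves the local estimates and settles the inflow problem. Sections~\ref{diffuse} and~\ref{specular} deduce the two reflection cases.

\section{Theory of weak solutions}\label{EC}
We work in the spaces
\begin{align*}
H:=L^2\big((0,T)\times\Omega;H^1(\R^d)\big),\qquad W:=\{f\in H:\ Yf\in H'\},
\end{align*}
where $H'=L^2((0,T)\times\Omega;H^{-1}(\R^d))$. A \emph{test function} is a Lipschitz function with compact support in $[0,T)\times\overline\Omega\times\R^d$.

\subsection{Traces and Green's formula}
\begin{lemma}\label{green}
The space $C_c^\infty(\overline{\OO_T})$ is dense in $W$, and $W$ embeds continuously in $C^0([0,T];L^2_{loc}(\OO))$. Restriction to $\Sigma_T$ extends to a continuous map $\gamma:W\to L^1_{loc}((0,T)\times\Gamma,\dif\mu)$. Let $f\in W$, and put $\gamma f:=f|_{t=0}$ on $\{0\}\times\OO$.
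\begin{enumerate}
\item[(i)] Let $\chi\in C^2(\R)$ have bounded $\chi',\chi''$, and let $\varphi$ be a test function. Then
\begin{align}\label{ren}
\int_\Pi\chi(\gamma f)\,\varphi\,\nu=\int_{\OO_T}\chi(f)\,Y\varphi+\la Yf,\chi'(f)\varphi\ra,
\end{align}
provided that the negative part of $\chi(\gamma f)\varphi\nu$ is integrable. This proviso always holds if $\varphi$ vanishes near the corner.
\item[(ii)] If $U\subset\R^{1+2d}$ is open and $a\le f\le b$ in $U\cap\OO_T$, then $a\le\gamma f\le b$ a.e.\ on $U\cap\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Density.} Cut-offs in $v$ commute with $Y$, so we may assume that $f$ has bounded support in $v$. By a partition of unity in $(t,x)$, we may also assume that $f$ is supported in a patch where the Lipschitz domain $(0,T)\times\Omega$ is a subgraph. Translate $f$ in $(t,x)$ so that it is defined slightly beyond the boundary, and then mollify in $(t,x)$. Both operations commute with $Y$, and they converge to the identity in $H$ and in $H'$. The resulting function has $\nabla_{t,x}f\in L^2$, so a final mollification in $v$ converges in $W$.

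\emph{Step 2. Traces.} Let $f$ be smooth and let $\varphi$ be Lipschitz with compact support in $\overline{\OO_T}$. For $0\le t_1<t_2\le T$, the divergence theorem gives
\begin{align*}
&\Big|\int_{\{t_2\}\times\OO}f^2\varphi-\int_{\{t_1\}\times\OO}f^2\varphi+\int_{[t_1,t_2]\times\Gamma}(n_x\cdot v)f^2\varphi\Big|\\
&\qquad=\Big|\int_{(t_1,t_2)\times\OO}\big(f^2Y\varphi+2f\varphi\,Yf\big)\Big|\le C_\varphi\|f\|_W^2.
\end{align*}
Taking $0\le\varphi\in C_c^\infty(\OO)$ and averaging over one of the two times, we bound $f$ in $C^0([0,T];L^2_{loc}(\OO))$. Next take $\varphi=\eta(t,v)\,N(x)\cdot v$, where $N$ is a Lipschitz extension of the normal and $0\le\eta\in C_c^\infty((0,T)\times\R^d)$. This bounds $(n_x\cdot v)f$ in $L^2_{loc}((0,T)\times\Gamma)$, and hence $f$ in $L^1_{loc}((0,T)\times\Gamma,\dif\mu)$. Both bounds extend to $W$ by density.

\emph{Step 3. The formula.} For smooth $f$, \eqref{ren} is the divergence theorem. Let smooth $f_j$ converge to $f$ in $W$ and almost everywhere. Then $\chi'(f_j)\varphi\to\chi'(f)\varphi$ in $H$. If $\varphi$ vanishes near the corner, the boundary term converges by Step~2, because $\chi$ is Lipschitz. So \eqref{ren} holds for such $\varphi$.

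For general $\varphi$, apply this to $\zeta_j\varphi$, where
\begin{align*}
\zeta_j(t,x):=\min\big\{1,\big(jt+j\dist(x,\p\Omega)-1\big)_+\big\}.
\end{align*}
The gradient of $\zeta_j$ is $O(j)$ and vanishes outside a set $E_j\subset(0,T)\times\Omega$ of measure $O(j^{-2})$. Therefore
\begin{align*}
\Big|\int_{\OO_T}\chi(f)\,\varphi\,Y\zeta_j\Big|\le C_\varphi\|\chi(f)\varphi\|_{L^2(E_j\times\R^d)}\to0.
\end{align*}
The other terms on the right of \eqref{ren} converge because $\zeta_j\uparrow1$ and $\nabla_v\zeta_j=0$. The left side converges by monotone convergence. This proves (i).

For (ii), choose $\chi\ge0$ vanishing exactly on $[a,b]$. The right side of \eqref{ren} is zero for every $\varphi$ supported in $U$ away from the corner. Hence $\chi(\gamma f)=0$ a.e.\ on $U\cap\Pi$.
\end{proof}

\begin{remark}\label{equiv}
A weak solution belongs to $W$. Comparing \eqref{weak} with \eqref{ren} for $\chi={\rm id}$ shows that its trace is the one just constructed.

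Conversely, let $f\in W$ solve \eqref{FP} in the sense of distributions, with $\|f\|_{\infty,d}<\infty$. This decay upgrades the continuity in time from $L^2_{loc}(\OO)$ to $L^2(\OO)$, and $\gamma f$ is bounded by (ii). Formula \eqref{ren} with $\chi={\rm id}$ and a cut-off in time then gives \eqref{weak}. So it suffices to study solutions in $W\cap L^\infty$.
\end{remark}

\subsection{Uniqueness and existence}
Multiplication by $e^{-\lambda t}$ commutes with $\NN$ and $\RR$. Up to the same factor in $s$ and $g$, it turns \eqref{FP} into
\begin{align}\label{FPl}
Yf=\nabla_v\cdot(A\nabla_v f)+B\cdot\nabla_vf+(c-\lambda)f+s.
\end{align}
It is thus enough to prove Theorem~\ref{thm} for \eqref{FPl} with one universal $\lambda$. We always take $\lambda\ge\lambda_0:=(2k+1)^2\Lambda^3+2\Lambda$, and implicit constants do not depend on $\lambda$ until it has been fixed. By Young's inequality, for $a\in\R$ and $\xi,b\in\R^d$ with $|b|\le(2k+1)\Lambda$,
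\begin{align}\label{coer}
A\xi\cdot\xi+a\,b\cdot\xi+(\lambda-c)a^2\ge\tfrac12\big(\Lambda^{-1}|\xi|^2+\lambda a^2\big).
\end{align}

\begin{lemma}[Uniqueness]\label{unique}
Let $f\in W\cap L^\infty$ solve \eqref{FPl} with $s=0$ and $f|_{t=0}=0$. If $\gamma_-f=0$ or $\gamma_-f=\RR f$, then $f=0$.
\end{lemma}

\begin{proof}
As $f$ and $\gamma f$ are bounded, we may take $\chi(\iota)=\iota^2$ in \eqref{ren}. Let $\varphi=(T'-t)_+\eta(v/R)$, where $T'<T$ and $\eta\ge0$ is a radial cut-off equal to $1$ near the origin. The boundary term is nonnegative in the first case and zero in the second. By the equation and \eqref{coer},
\begin{align*}
\int_{\OO_{T'}}f^2\eta(v/R)\le2\la Yf,f\varphi\ra\le-2\int_{\OO_T}fA\nabla_vf\cdot\nabla_v\varphi=O(R^{-1}).
\end{align*}
Let $R\to\infty$ and $T'\to T$.
\end{proof}

\begin{lemma}[Existence]\label{exist}
Let $\BB\in\{\Gi,\RR\}$ and $\D_{2,k}<\infty$. Then \eqref{FPl} has a solution $f\in W$ with $f|_{t=0}=\fin$, $\gamma_-f=\BB f$ and
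\begin{align}\label{energy}
\sqrt\lambda\,\|f\|_{2,k}+\|\nabla_vf\|_{2,k}\lesssim\D_{2,k}.
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be the Hilbert space with norm $\|f\|_X^2:=\lambda\|f\|_{2,k}^2+\Lambda^{-1}\|\nabla_vf\|_{2,k}^2$, and let $w:=\lv^{2k}$. If $\BB=\Gi$, let $V$ consist of the test functions vanishing on $\Sigma_T^+$, and put $\Gamma_*:=\Ge$. If $\BB=\RR$, let $V$ consist of the test functions with $\RR\varphi=\varphi$ on $\Sigma_T$, and put $\Gamma_*:=\{0\}\times\OO$. In both cases $wV=V$. For $f\in X$ and $\varphi\in V$, define
\begin{align*}
E(f,\varphi)&:=\int_{\OO_T}\big[-fY\varphi+A\nabla_vf\cdot\nabla_v\varphi-(B\cdot\nabla_vf+(c-\lambda)f)\varphi\big],\\
L(\varphi)&:=\int_{\OO_T}s\varphi+\int_{\Gamma_*}f_e\varphi\dif\mu,\qquad
\|\varphi\|_V^2:=\|\varphi\|_X^2+\int_{\Gamma_*}w\varphi^2\dif\mu.
\end{align*}
The choice of $V$ gives $-\int_{\OO_T}\varphi\,Y(w\varphi)=\frac12\int_{\Gamma_*}w\varphi^2\dif\mu$. Using \eqref{coer} with $b=w^{-1}A\nabla_vw-B$, we get
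\begin{align*}
E(\varphi,w\varphi)\ge\tfrac12\|\varphi\|_V^2,\qquad |L(w\varphi)|\le\D_{2,k}\|\varphi\|_V.
\end{align*}
We now run Lions' argument. Write $E(\cdot,w\varphi)=(\cdot,J\varphi)_X$ with $J\varphi\in X$. The first inequality gives $\|\varphi\|_V\le2\|J\varphi\|_X$. Hence $J\varphi\mapsto L(w\varphi)$ is a well-defined functional on $JV$, of norm at most $2\D_{2,k}$. The Hahn-Banach and Riesz theorems give $f\in X$ satisfying \eqref{energy} and $E(f,\cdot)=L$ on $V$.

Taking $\varphi\in C_c^\infty(\OO_T)$ shows that $f$ solves \eqref{FPl}, so $f\in W$. For $\varphi\in V$ vanishing near the corner, \eqref{ren} with $\chi={\rm id}$ then gives
\begin{align*}
-\int_\Pi\gamma f\,\varphi\,\nu=\int_{\Gamma_*}f_e\varphi\dif\mu.
\end{align*}
This yields $f|_{t=0}=\fin$, and $\gamma_-f=g$ if $\BB=\Gi$. If $\BB=\RR$, let $\psi$ be Lipschitz with compact support in $(0,T)\times\Gamma$, and extend $\psi+\RR\psi$ to a test function vanishing near $t=0$. We obtain $\int_{\Sigma_T}(\gamma f-\RR f)\psi\,\nu=0$, which is the specular condition.
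\end{proof}

\section{Inflow boundary problems}\label{inflow}
In the first two subsections no boundary condition is imposed, and $f\in W$ is any solution of
\begin{align}\label{FPS}
Yf=\nabla_v\cdot(A\nabla_vf)+B\cdot\nabla_vf+S,\qquad \Lambda^{-1}I\le A\le\Lambda I,\quad |B|\le\Lambda\lv^2,
\end{align}
with $S\in L^2(\OO_T)$. The growth of $B$ will be needed in Section~\ref{specular}. Outside $\OO_T$ we put $A:=I$ and $B:=0$.

\subsection{Preliminary estimates}
Given a constant $\sigma\ge0$, we call $u\ge0$ a \emph{$\sigma$-subsolution} in a cylinder $Q$ if $u,\nabla_vu\in L^2(Q)$ and, in the sense of distributions in $Q$,
\begin{align*}
Yu\le\nabla_v\cdot(A\nabla_vu)+B\cdot\nabla_vu+\sigma.
\end{align*}
Put $\varrho:=1/80$, $Q^-:=Q_\varrho\big((-\frac{19}2\varrho^2,0,0)\big)$ and $Q_r^-(z_0):=\T_{z_0,r}(Q^-)$. The next lemma is the only regularity result that we quote.

\begin{lemma}[Interior estimates \cite{GM}]\label{interior}
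There are $C>0$ and $\theta\in(0,1)$, depending only on $d,\Lambda$, with the following properties. Let $u$ be a $\sigma$-subsolution in $Q_r(z_0)$, where $|B|\le\Lambda/r$.
\begin{enumerate}
\item[(i)] We have $u\le Cr^{-2d-1}\|u\|_{L^2(Q_r(z_0))}+Cr^2\sigma$ in $Q_{\varrho r}(z_0)$.
\item[(ii)] If $u\le M$ in $Q_r(z_0)$ and $u$ vanishes on at least a quarter of $Q_r^-(z_0)$, then $u\le(1-\theta)M+Cr^2\sigma$ in $Q_{\varrho r}(z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing with $\T_{z_0,r}$, we may take $r=1$ and $z_0=0$. Mollification in $(t,x)$ commutes with $Y$ and $\nabla_v$. It therefore justifies testing the inequality with $u\varphi$ and with $\chi'(u)\varphi$, for $\varphi\ge0$ and $\chi',\chi''$ nonnegative and bounded. Hence $u\in L_t^\infty L^2_{x,v}(Q_{1/2})$, and $u$ is a weak sub-solution in $Q_{1/2}$ in the sense of \cite[Definition~1]{GM}. Now (i) is \cite[Proposition~12]{GM}. The weak Harnack inequality \cite[Theorem~5]{GM}, rescaled to $Q_{1/2}$ and applied to $M-u$, states that
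\begin{align*}
\Big(\int_{Q^-}(M-u)^\zeta\Big)^{1/\zeta}\le C\Big(\inf_{Q_\varrho}(M-u)+\sigma\Big)
\end{align*}
for some $\zeta=\zeta(d,\Lambda)>0$. This gives (ii).
\end{proof}

\begin{lemma}[Zero extension]\label{zero}
Let $Q=Q_r(z_0)$ with $t_0\le T$, and let $a\in\R$. Suppose that $\gamma f\le a$ on $Q\cap\Ge$ and that $S\le\sigma$ on $Q\cap\{f>a\}$. Then $(f-a)_+$, extended by zero outside $\OO_T$, is a $\sigma$-subsolution in $Q$.
\end{lemma}

\begin{proof}
Let $\chi$ be as in Lemma~\ref{green}, convex, zero on $(-\infty,a]$, and with $\chi'\le1$. Let $0\le\varphi\in C_c^\infty(Q)$. Then $\chi(\gamma f)\varphi\nu$ vanishes on $\Ge$ and is nonnegative on the rest of $\Pi$. So \eqref{ren} applies. Dropping the term $-\chi''(f)\varphi A\nabla_vf\cdot\nabla_vf\le0$, we find
\begin{align*}
0\le\int_{\OO_T}\big[\chi(f)Y\varphi-A\nabla_v\chi(f)\cdot\nabla_v\varphi+\varphi B\cdot\nabla_v\chi(f)+\sigma\varphi\big].
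\end{align*}
Let $\chi'$ increase to the indicator function of $(a,\infty)$.
\end{proof}

Fix $\epsilon\in(0,\varrho^3)$ so small that $\{x_1>3\epsilon\}$ fills at least a quarter of $B_{\varrho^3}\subset\R^d$, and put $R_0:=\epsilon/(9\kappa)$. If $r\le R_0\lvv^{-2}$, then $|B|\le4\Lambda\lvv^2\le\Lambda/r$ in $Q_r(z_0)$, so Lemma~\ref{interior} is available. At the same scales we have the following geometric fact.

\begin{lemma}[Exterior measure]\label{exterior}
Let $r\le R_0\lvv^{-2}$. If $Q_{\epsilon r}(z_0)$ meets $\Ge$, then at least a quarter of $Q_r^-(z_0)$ lies outside $\OO_T$.
\end{lemma}

\begin{proof}
Let $z'=\T_{z_0,r}(\tilde z')\in\Ge$ with $\tilde z'\in Q_\epsilon$, and let $z=\T_{z_0,r}(\tilde z)$ with $\tilde z\in Q^-$. Then $-r^2<t-t'<0$. If $t'=0$, this already shows that $z\notin\OO_T$.

Otherwise $x'\in\p\Omega$, and $n:=n_{x'}$ satisfies $n\cdot v'<0$, so that $n\cdot v_0<\epsilon r$. From $x-x'=(t-t')v_0+r^3(\tilde x-\tilde x')$ we get
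\begin{align*}
n\cdot(x-x')\ge r^3(n\cdot\tilde x-2\epsilon),\qquad \kappa|x-x'|^2\le9\kappa r^4\lvv^2\le\epsilon r^3.
\end{align*}
By \eqref{geo}, $x\notin\overline\Omega$ whenever $n\cdot\tilde x>3\epsilon$.
\end{proof}

\subsection{Local estimates}
\begin{proposition}\label{local}
Let $f\in W$ solve \eqref{FPS}, let $z=(t,x,v)\in\overline{\OO_T}$ and $0<R\le R_0$, and put $U:=B_{2R}(z)$.
\begin{enumerate}
\item[(i)] If $R\le R_0\lv^{-2}$ and $S\sgn f\le\sigma$ in $U$, then
\begin{align}\label{sup}
\sup_{B_{R^7}(z)}|f|\lesssim R^{-2d-1}\|f\|_{L^2(U\cap\OO_T)}+\sigma+\sup_{U\cap\Ge}|\gamma f|.
\end{align}
\item[(ii)] If $\|f\|_{\infty,2}+\|S\|_{\infty,0}<\infty$, then for some universal $\alpha_0\in(0,1)$,
\begin{align}\label{osc}
\osc_{B_{R^7}(z)}f\lesssim R^{\alpha_0}\big(\|f\|_{\infty,2}+\|S\|_{\infty,0}\big)+\osc_{U\cap\Ge}\gamma f.
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
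If $R>R_0\lv^{-2}$, then $|f|\lesssim R\|f\|_{\infty,2}$ in $U$ and \eqref{osc} is clear. So we assume $R\le R_0\lv^{-2}$. Let $z_0:=(\min\{t+R^7,T\},x,v)$. Since $3R\lv\le1$ and $R\le\varrho$,
\begin{align}\label{incl}
B_{R^7}(z)\cap\OO_T\subset Q_{R^2}(z_0)\subset Q_{\varrho R}(z_0)\subset Q_R(z_0)\subset U.
\end{align}
All cylinders below are centered at $z_0$, and truncations are extended by zero.

\emph{Step 1. Local boundedness.} Let $a:=\sup_{U\cap\Ge}|\gamma f|$, which we may assume finite. By Lemma~\ref{zero}, the functions $(\pm f-a)_+$ are $\sigma$-subsolutions in $Q_R$. They are bounded by $|f|$, so Lemma~\ref{interior}(i) gives \eqref{sup}.

\emph{Step 2. Oscillation decay.} Put $\sigma:=\|S\|_{\infty,0}$, $\omega(r):=\osc_{Q_r}f$ and $\omega_e:=\osc_{U\cap\Ge}\gamma f$. We claim that for $r\le R$,
\begin{align}\label{decay}
\omega(\varrho\epsilon r)\le(1-\theta/2)\,\omega(r)+\omega_e+2CR^2\sigma.
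\end{align}
We may assume that $Q_r$ meets $\OO_T$. Let $a$ and $b$ be the infimum and the supremum of $f$ there.

Suppose first that $Q_{\epsilon r}$ does not meet $\Ge$. By Lemma~\ref{zero}, both $(f-\frac{a+b}2)_+$ and $(\frac{a+b}2-f)_+$ are $\sigma$-subsolutions in $Q_{\epsilon r}$, bounded by $\omega(r)/2$. At each point one of them is zero, so one of them vanishes on at least half of $Q^-_{\epsilon r}$. Lemma~\ref{interior}(ii), applied to that one, gives \eqref{decay}.

Suppose now that $Q_{\epsilon r}$ meets $\Ge$. Let $a'$ and $b'$ be the infimum and the supremum of $\gamma f$ on $Q_r\cap\Ge$. Then $a\le a'\le b'\le b$ by Lemma~\ref{green}(ii). The functions $(f-b')_+$ and $(a'-f)_+$ are $\sigma$-subsolutions in $Q_r$, and both vanish on a quarter of $Q_r^-$ by Lemma~\ref{exterior}. Lemma~\ref{interior}(ii) gives
\begin{align*}
\omega(\varrho r)\le(b'-a')+(1-\theta)\big[(b-b')+(a'-a)\big]+2Cr^2\sigma,
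\end{align*}
which again implies \eqref{decay}.

\emph{Step 3. Iteration.} Define $\alpha_0$ by $(\varrho\epsilon)^{\alpha_0}=1-\theta/2$. Iterating \eqref{decay} from $r=R$ gives $\omega(R^2)\lesssim R^{\alpha_0}\omega(R)+\omega_e+R^2\sigma$. With \eqref{incl}, this is \eqref{osc}.
\end{proof}

\subsection{Global estimates}
\begin{proposition}\label{global}
Let $0\le j\le m$ and $\D_{2,k}+\D_{\infty,j}<\infty$. Then \eqref{FPl} has a unique solution $f\in W\cap L^\infty$ with $\gamma f=f_e$ on $\Ge$. It satisfies \eqref{energy} and
\begin{align}\label{wsup}
\|f\|_{\infty,j}\lesssim\D_{2,k}+\D_{\infty,j}.
\end{align}
If $j=m$ and $f_e\in C^\beta(\Ge)$, then with $\alpha:=\min\{\alpha_0,\beta\}/7$,
\begin{align}\label{holder}
[f]_{C^\alpha(\OO_T)}\lesssim\lambda(\D_{2,k}+\D_{\infty,m})+[f_e]_{C^\beta(\Ge)}.
\end{align}
\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{exist}. It solves \eqref{FPS} with $S=(c-\lambda)f+s$, and $S\sgn f\le|s|$. Apply \eqref{sup} at every $z$ with $R=R_0\lv^{-2}$, and multiply by $\lv^j$. The weight is comparable to a constant on $U$, so
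\begin{align*}
\|f\|_{\infty,j}\lesssim\|f\|_{2,j+4d+2}+\D_{\infty,j}.
\end{align*}
Since $j+4d+2\le k$, \eqref{energy} gives \eqref{wsup}. Uniqueness is Lemma~\ref{unique}.

By \eqref{osc}, the oscillation of $f$ on $B_{R^7}(z)$ is at most a universal multiple of $R^{7\alpha}$ times the right side of \eqref{holder}. This holds for all $z\in\overline{\OO_T}$ and $R\le R_0$. As $f$ is bounded, it has a representative satisfying \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} for $\BB=\Gi$]
Use Proposition~\ref{global} with $j=m$ and $\lambda=\lambda_0$, and Remark~\ref{equiv}. To compare $f_e$ at $(0,x,v)$ and at $(t',x',v')\in\Sigma_T^-$, pass through $(0,x',v')$, where $\fin$ and $g$ agree by compatibility. This gives $[f_e]_{C^\beta(\Ge)}\le[\fin]_{C^\beta(\OO)}+[g]_{C^\beta(\Sigma_T^-)}$.
\end{proof}

\section{Nonlocal reflection boundary problems}\label{diffuse}
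We treat this case as an inflow problem with datum $\M h$, where $h(t,x)$ is the unknown flux. The link with Proposition~\ref{local} is that non-grazing outgoing points stay away from $\Sigma_T^-$. Indeed, let $K:=2(1+\kappa)$. By \eqref{geo}, for $z=(t,x,v)\in\Sigma_T$,
\begin{align}\label{away}
n_x\cdot v>KR\lv\quad\Longrightarrow\quad B_{2R}(z)\cap\Sigma_T\subset\Sigma_T^+.
\end{align}

\subsection{A priori estimate of the flux}
Put $k_0:=2(d+1)(d+2)$. Then $k_0\le k$ by \eqref{exponents}.

\begin{lemma}\label{flux}
Let $f\in W\cap L^\infty$ solve \eqref{FPl} with $s=0$ and $f|_{t=0}=0$. For every $\delta\in(0,R_0]$,
\begin{align*}
\big\|\Upsilon[|f|]\big\|_{L^\infty}\lesssim\delta\|f\|_{\infty,0}+\delta^{-2d-1}\|f\|_{2,k_0}.
\end{align*}
\end{lemma}

\begin{proof}
For $z\in\Sigma_T^+$, let $R:=\delta\lv^{-d-2}$. On the set where $n_x\cdot v\le KR\lv$, Lemma~\ref{green}(ii) gives
\begin{align*}
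|\gamma f|\,n_x\cdot v\le K\delta\lv^{-d-1}\|f\|_{\infty,0}.
\end{align*}
At any other $z$, the trace vanishes on $B_{2R}(z)\cap\Ge$ by \eqref{away}. So \eqref{sup} with $\sigma=0$ and Lemma~\ref{green}(ii) give, almost everywhere near $z$,
\begin{align*}
|\gamma f|\,n_x\cdot v\lesssim R^{-2d-1}\lv^{1-k_0}\|f\|_{2,k_0}=\delta^{-2d-1}\lv^{-d-1}\|f\|_{2,k_0}.
\end{align*}
Integrate in $v$.
\end{proof}

\subsection{Well-posedness and regularity}
\begin{proof}[Proof of Theorem~\ref{thm} for $\BB=\NN$]
\emph{Step 1. Existence.} For $h\in L^\infty((0,T)\times\p\Omega)$, let $f_h$ be the solution from Proposition~\ref{global} with zero source, zero initial datum and inflow $\M h$. It is linear in $h$. By \eqref{M}, \eqref{energy} and \eqref{wsup},
\begin{align*}
\sqrt\lambda\,\|f_h\|_{2,k}+\|f_h\|_{\infty,m}\lesssim\|h\|_{L^\infty}.
\end{align*}
Lemma~\ref{flux} then gives $\|\Upsilon[f_h]\|_{L^\infty}\lesssim(\delta+\delta^{-2d-1}\lambda^{-1/2})\|h\|_{L^\infty}$. We fix $\delta$ small and then $\lambda$ large, both universal, so that
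\begin{align}\label{contr}
\|\Upsilon[f_h]\|_{L^\infty}\le\tfrac12\|h\|_{L^\infty}.
\end{align}
Let $f^0$ be the solution with source $s$, initial datum $\fin$ and zero inflow. Then $\|\Upsilon[f^0]\|_{L^\infty}\lesssim\|f^0\|_{\infty,m}\lesssim\D$. By \eqref{contr}, the equation $h=\Upsilon[f^0]+\Upsilon[f_h]$ has a solution with $\|h\|_{L^\infty}\lesssim\D$. The function $f:=f^0+f_h$ satisfies $\Upsilon[f]=h$, and hence $\gamma_-f=\NN f$. Moreover $\|f\|_{2,k}+\|f\|_{\infty,m}\lesssim\D$, so $f$ is a weak solution by Remark~\ref{equiv}.

\emph{Step 2. Uniqueness.} Let $u$ be the difference between $f$ and another bounded weak solution, and let $h':=\Upsilon[u]\in L^1$. Then $\gamma_-u$ is bounded, and
\begin{align*}
|\gamma_-u|^2\le\|u\|_{\infty,0}\,|\M|\,|h'|.
\end{align*}
By \eqref{M}, $\|\gamma_-u\|_{2,k}<\infty$. Proposition~\ref{global} with $j=0$ now shows that $\|u\|_{2,k_0}<\infty$. (In the second class of Remark~\ref{class}, this bound holds by assumption.) Lemma~\ref{flux} gives $h'\in L^\infty$, so $u=f_{h'}$ by Lemma~\ref{unique}. Thus $h'=\Upsilon[f_{h'}]$, and \eqref{contr} forces $h'=0$ and $u=0$.

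\emph{Step 3. H\"older regularity.} By linearity we may assume $\D+[\fin]_{C^\beta(\OO)}\le1$. Put $\alpha_1:=\min\{\alpha_0,\beta\}$. By \eqref{osc},
\begin{align}\label{out}
\osc_{B_{R^7}(z)}f\lesssim R^{\alpha_1}\qquad\text{if }R\le R_0\text{ and }B_{2R}(z)\cap\Sigma_T^-=\emptyset.
\end{align}
So $f$ has a continuous representative on $\overline{\OO_T}\setminus\overline{\Sigma_T^-}$. By Lemma~\ref{green}(ii), it agrees with $\gamma f$ on $\Sigma_T^+$ and with $\fin$ at $t=0$. We use it to define $h=\Upsilon[f]$ at every point of $[0,T]\times\p\Omega$.

Take two such points with $|(t,x)-(t',x')|<R^7$, and consider
\begin{align*}
I(v):=\big|f(t,x,v)(n_x\cdot v)_+-f(t',x',v)(n_{x'}\cdot v)_+\big|.
\end{align*}
If $n_x\cdot v\le KR\lv$, both $(n_x\cdot v)_+$ and $(n_{x'}\cdot v)_+$ are $O(R\lv)$, so $I(v)\lesssim R\lv^{1-m}$. Otherwise \eqref{away} and \eqref{out} give
\begin{align*}
I(v)\lesssim R\lv^{1-m}+\lv\min\{R^{\alpha_1},\lv^{-m}\}\lesssim R^{\alpha_1/2}\lv^{1-m/2}.
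\end{align*}
Since $m>2d+2$, integration in $v$ yields $[h]_{C^{\alpha_1/14}}\lesssim1$.

The inflow datum $\M h$ is therefore H\"older continuous, with universal exponent and norm. At $t=0$ it equals $\NN\fin=\fin$ on $\Gamma_-$. As in the inflow case, \eqref{holder} completes the proof.
\end{proof}

\section{Specular reflection boundary problems}\label{specular}
We reflect the solution into a larger domain $\Omega'$ and apply Proposition~\ref{local} there, away from $\p\Omega'$.

\begin{lemma}\label{whitney}
There are a smooth bounded domain $\Omega'\supset\overline\Omega$ and a map $\Phi\in C^{1,1}(\R^d;\R^d)$ with the following properties. On $\p\Omega$ we have $\Phi(x)=x$ and $D\Phi(x)=R_x$. The map $\Phi$ sends $\Omega'\setminus\overline\Omega$ into $\Omega$, and $D\Phi$ is invertible on $\overline{\Omega'}\setminus\Omega$.
\end{lemma}

\begin{proof}
Whitney's theorem \cite[Chapter~VI, Theorem~4]{Stein} states that a pair $(\phi_0,\phi_1)$ on a compact set is the restriction of $(\Phi,D\Phi)$ for some $\Phi\in C^{1,1}$, provided that $\phi_1$ is Lipschitz and $\phi_0(y)-\phi_0(x)-\phi_1(x)(y-x)=O(|y-x|^2)$. For $\phi_0(x)=x$ and $\phi_1(x)=R_x$ on $\p\Omega$, these are the first two inequalities in \eqref{geo}.

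An exterior point at distance $\delta$ from $\Omega$ has the form $x+\delta n_x$ with $x\in\p\Omega$. At that point, $\Phi=x-\delta n_x+O(\delta^2)$ and $D\Phi=R_x+O(\delta)$. For small $\delta$ we have $B_\delta(x-\delta n_x)\subset\Omega$, so any sufficiently thin smooth neighborhood $\Omega'$ will do.
\end{proof}

Put $P:=D\Phi$ and $\Psi(t,x,v):=(t,\Phi(x),P(x)v)$. For a function $h$ on $\OO_T$ or $\OO$, let $\widehat h:=h$ where $x\in\Omega$, and $\widehat h:=h\circ\Psi$ where $x\in\Omega'\setminus\overline\Omega$. Finitely many balls on which $\Phi$ is a diffeomorphism cover $\overline{\Omega'}\setminus\Omega$, and $\Psi$ is linear in $v$. Hence $h\mapsto\widehat h$ is bounded for the norms $\|\cdot\|_{p,j}$ and for those of $H$ and $H'$.

\begin{lemma}[Mirror extension]\label{mirror}
Let $f\in W$ solve \eqref{FPS} with $|B|\le\Lambda$, $\|\nabla_vf\|_{2,2}<\infty$ and $\gamma_-f=\RR f$. Then $\widehat f$ belongs to the space $W$ of the domain $\Omega'$. It solves there an equation of the form \eqref{FPS}, with source $\widehat S$ and a larger universal $\Lambda$. Its initial value is the extension of $f|_{t=0}$.
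\end{lemma}

\begin{proof}
Let $f_j\in C_c^\infty(\overline{\OO_T})$ converge to $f$ in $W$. For almost every $x\in\Omega'\setminus\overline\Omega$, the chain rule gives
\begin{align}\label{chain}
\nabla_v\widehat{f_j}=P^T(\nabla_vf_j)\circ\Psi,\qquad Y\widehat{f_j}=(Yf_j)\circ\Psi+D^2\Phi[v,v]\cdot(\nabla_vf_j)\circ\Psi.
\end{align}
The function $\widehat{f_j}$ is Lipschitz on each side of $\Sigma_T$, with jump $\RR f_j-f_j$. So the singular part of the distribution $Y\widehat{f_j}$ is $(n_x\cdot v)(\RR f_j-f_j)$ times the surface measure of $\Sigma_T$. It tends to zero, by the continuity of $\gamma$ and the specular condition.

In the limit, $Y\widehat f$ equals $Yf$ for $x\in\Omega$, is given by \eqref{chain} for $x\notin\overline\Omega$, and has no singular part. Since $\|\nabla_vf\|_{2,2}<\infty$, it lies in $H'$. As $P$ does not depend on $v$, inserting the equation of $f$ gives \eqref{FPS} for $\widehat f$, with the exterior coefficients
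\begin{align*}
P^{-1}(A\circ\Psi)P^{-T}\qquad\text{and}\qquad P^{-1}\big(B\circ\Psi+D^2\Phi[v,v]\big).
\end{align*}
The first is uniformly elliptic and the second is $O(\lv^2)$. The initial value is identified by the continuity of $f$ in $L^2_{loc}(\OO)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm} for $\BB=\RR$]
Fix $\lambda=\lambda_0$ and take $f$ from Lemma~\ref{exist}. By \eqref{energy}, Lemma~\ref{mirror} applies with $S=(c-\lambda)f+s$. We use Proposition~\ref{local} for $\widehat f$ in $\Omega'$, at points $z\in\overline{\OO_T}$ and with $R\le R_1$. Here $R_1$ is the smaller of $\frac13\dist(\Omega,\p\Omega')$ and the constant $R_0$ of the extended problem. The ball $B_{2R}(z)$ then stays away from $\p\Omega'$, so the only boundary datum in \eqref{sup} and \eqref{osc} is $\widehat\fin$.

As in Proposition~\ref{global}, estimate \eqref{sup} with $R=R_1\lv^{-2}$ gives
\begin{align*}
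\|f\|_{\infty,m}\lesssim\|\widehat f\|_{2,k}+\|\widehat s\|_{\infty,m}+\|\widehat\fin\|_{\infty,m}\lesssim\D.
\end{align*}
Lemma~\ref{unique} and Remark~\ref{equiv} complete the proof of well-posedness.

For the H\"older estimate, assume $\D+[\fin]_{C^\beta(\OO)}\le1$. We bound the oscillation of $\widehat\fin$ on $B_{2R}((x,v))$. If $B_{2R}(x)\subset\Omega$, it is $O(R^\beta)$. Otherwise pick $y\in\p\Omega\cap B_{2R}(x)$. Every point of the ball is within $O(R)$ of $(y,v)$, and its image under $\Psi$ is within $O(R\lv)$ of $(y,R_yv)$. By compatibility and continuity, $\fin(y,v)=\fin(y,R_yv)$. So the oscillation is $O((R\lv)^\beta)$. It is also $O(\lv^{-\beta})$ by decay, and hence $O(R^{\beta/2})$.

Now \eqref{osc} gives $\osc_{B_{R^7}(z)}f\lesssim R^{\min\{\alpha_0,\beta/2\}}$ for all $z\in\overline{\OO_T}$ and $R\le R_1$. This is the required estimate.
\end{proof}

\end{document}
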